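\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Fpb}{\overline{\mathbb F}_p}
\newcommand{\sS}{\mathscr S}
\newcommand{\sF}{\mathscr F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
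\newcommand{\fD}{\mathfrak D}
\newcommand{\fK}{\mathfrak K}
\newcommand{\by}{\mathbf y}
\newcommand{\bg}{\mathbf g}
\newcommand{\tK}{\widetilde K}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\uc}{\mathrm{sc}}
\newcommand{\Orb}{\mathrm{O}}
\newcommand{\TO}{\mathrm{TO}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Isog}{Isog}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\obs}{obs}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A short proof of the Lefschetz number formula\\ for Shimura varieties of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kottwitz's formula for the Lefschetz numbers of Frobenius--Hecke correspondences on a Shimura variety of Hodge type with hyperspecial level. The derived group is arbitrary, as in the theorems of D.~U.~Lee and of Kisin--Shin--Zhu, and like these authors we start from Kisin's geometric results on a single isogeny class. The simplification comes from counting mod-$p$ points equipped with an automorphism and an \emph{orientation} of its centralizer. Those lying over a given stable conjugacy class form, up to isogeny, a principal homogeneous set under an abelian cohomology group. Galois gerbs are not used.
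\end{abstract}

\tableofcontents

%=====================================================
\section{Introduction}

\subsection{Statement of the main result}

The purpose of this paper is to give a short proof of the theorem below. Kottwitz conjectured it for groups with simply connected derived group \cite[(3.1)]{Kot90} and proved it for PEL data of types $A$ and $C$ \cite{Kot92}. In the present form it is the main theorem of Lee \cite{Lee}.

Let $(G,X)$ be a Shimura datum of Hodge type with reflex field $E$, and let $K=K_pK^p$, with $K_p\subset G(\Q_p)$ hyperspecial and $K^p\subset G(\A_f^p)$ compact, open and sufficiently small (say, neat). Choose a prime $\wp\mid p$ of $E$, of residue degree $r$, and a geometric Frobenius $\Phi$ at $\wp$. An algebraic representation $\xi$ of $G$ over $\Qb_\ell$, $\ell\neq p$, defines a lisse sheaf $\sF$ on $Sh_K(G,X)$.

\begin{thm}\label{thm:main}
Let $f^p\in\mathcal H(G(\A_f^p)/\!\!/K^p)$. There is an integer $m(f^p)$ such that, for all $m\ge m(f^p)$,
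\begin{multline}\label{eq:main}
\sum_i(-1)^i\tr\bigl(\Phi^m\times f^p\mid H^i_c(Sh_K(G,X)_{\Qb},\sF)\bigr)\\
=\sum_{(\gamma_0;\gamma,\delta)}c(\gamma_0;\gamma,\delta)\,\Orb_\gamma(f^p)\,\TO_\delta(\phi_p)\,\tr\xi(\gamma_0).
\end{multline}
Here $(\gamma_0;\gamma,\delta)$ runs through the equivalence classes of stable Kottwitz triples of level $n=mr$ with trivial Kottwitz invariant. One may take $m(f^p)=1$ if $G^{\ad}$ is $\Q$-anisotropic or if $f^p$ is the unit element.
\end{thm}

The right side is defined in \S\ref{ss:triples}, with the constants of \cite{Lee}. There is no hypothesis on $G^{\der}$. The hypothesis in \cite{Lee} that $Z(G)$ has equal ranks over $\Q$ and $\R$ holds for every datum of Hodge type.

\subsection{Strategy and ideas of proof}

\subsubsection{The Langlands--Kottwitz method}
A fixed point of a Frobenius--Hecke correspondence determines a pair $y=(x,\epsilon)$ up to isogeny, where $x$ is an $\Fpb$-point and $\epsilon$ is a self-quasi-isogeny of $x$. The fixed points belonging to one pair are counted by a volume times $\Orb_\gamma(f^p)\TO_\delta(\phi_p)$ \cite{Kot84}. The real problem is to enumerate the pairs, and it has three parts.
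\begin{itemize}[noitemsep]
\item[(S)] Attach to a pair a stable conjugacy class in $G(\Q)$, and not only a geometric one.
\item[(E)] Show that every triple with trivial invariant and $\TO_\delta(\phi_p)\ne0$ comes from a pair.
\item[(C)] Count the pairs giving one triple.
\end{itemize}

\subsubsection{Earlier proofs}
Langlands and Rapoport \cite{LR87} approached these questions through a conjectural description of the $\Fpb$-points by Galois gerbs. Kisin \cite{Kis17} proved a weak form of their conjecture. On the way he established three facts about a single isogeny class: uniformization, Tate's theorem with tensors, and the existence of CM lifts. Both existing proofs of the formula begin with these three facts, and so does ours.

Lee \cite{Lee} translates the arguments of \cite{LR87} into geometry. For (S) he restricts to a class of ``nice'' maximal tori and compares them by means of the pseudo-motivic gerb. For (E) he generalizes \cite[Satz~5.21]{LR87}. For (E) and (C) he twists abelian varieties by torsors and follows the effect on several auxiliary embeddings. Kisin, Shin and Zhu \cite{KSZ} prove a sharper form of Kisin's gerb-theoretic theorem, the Langlands--Rapoport--$\tau$ conjecture, and deduce the formula from it. Their method also covers abelian type, which we do not treat. A motivic approach to the conjecture is proposed in \cite[3.14]{Mil26}; the recent results on algebraic cycles reported there play no role here.

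\subsubsection{The present proof}
Let $I_y$ be the connected automorphism group of a pair $y$. Each \'etale or crystalline realization embeds $I_{y,\C}$ in $G_\C$. One CM lift shows that all these embeddings are conjugate, and their conjugacy class is stable under $\Aut(\C)$ by construction. Given $\gamma_0\in G(\Q)$, the embeddings in this class that send $\epsilon$ to $\gamma_0$ form finitely many orbits under $I_0=G_{\gamma_0}^\circ$. We call a Galois-stable orbit an \emph{orientation} of $y$.

The elements $\gamma_0$ for which an orientation exists form one stable conjugacy class (Proposition~\ref{prop:orient}). This settles (S) in a few lines. It also shows that the class can be computed from a CM lift along any maximal torus, a point left open in \cite{Lee}.

Oriented pairs have connected automorphism groups. Their isogeny classes over $\gamma_0$ form a principal homogeneous set under
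\[
\Sha=\ker\bigl[H^1(\Q,I_0)\to H^1(\Q,G)\times H^1(\R,I_0)\bigr]
\]
(Theorem~\ref{thm:torsor}), and $\Sha$ acts on their local invariants by translation. Thus (E) and (C) follow from Kottwitz's local-global criterion for conjugacy classes as soon as \emph{one} oriented pair is known. We impose on a pair only a condition on slopes. The first pair is therefore easy to find (Proposition~\ref{prop:special}), and we never have to check that it, or a twist of it, is admissible in the sense of \cite{LR87} or \cite{Lee}.

\subsection{Comments on the sources of the argument}
Several ingredients are borrowed. The comparison of two points by lifting them along a common torus and cocharacter, and the twisting of a special point, go back to Kisin \cite[4.4.8, 4.4.13]{Kis17}; Lee \cite{Lee} found and repaired a gap in the former. The use of a CM lift to produce an inner twisting is in \cite[2.3.5]{Kis17}. Proposition~\ref{prop:special} follows \cite[Lemmas~5.11, 5.12]{LR87}, and the fixed-point calculation follows \cite{Kot84,Kot92}. Working with cohomology classes of $I_0$ in place of triples is the point of view of \cite{KSZ}. What we add is the orientation and the resulting organization of the proof. No statement of \cite{Lee} or \cite{LR87}, and no form of the Langlands--Rapoport conjecture, is assumed.

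Section~2 contains the group theory. In Section~3 we state the geometric input, classify oriented pairs, and count fixed points.

\medskip\noindent\textbf{Notations.}
We take $\Qb\subset\C$ and fix embeddings $\Qb\to\Qb_v$, the one at $p$ inducing $\wp$. The Galois groups of $\Q$ and $\Q_v$ are $\Gamma$ and $\Gamma_v$. We put $L=W(\Fpb)[1/p]$, with Frobenius $\sigma$, and $L_n=L^{\sigma^n}$. The integer $n=mr$ is fixed throughout. The conjugacy class of the Hodge cocharacters $\mu_h$, $h\in X$, is $\{\mu_X\}$, and $\mu^\natural$ is its image in $\pi_1(G)$. For a cocharacter $\mu$ of a torus, $\bar\mu$ is the average of its $\Gamma_p$-orbit. Torsors are right torsors. Signs are those of \cite{Kot92,Lee}.

Semisimple elements $\gamma_0,\gamma_1\in G(\Q)$ are \emph{stably conjugate} if $\gamma_1=g\gamma_0g^{-1}$ for some $g\in G(\Qb)$ such that the coset $gG_{\gamma_0}^\circ$ is defined over $\Q$. We often use the following fact: an automorphism of a complex connected reductive group that fixes a maximal torus $T$ pointwise is $\Int(t)$ for some $t\in T(\C)$.

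%=====================================================
\section{Group theoretic preparations}

\subsection{Galois cohomology, Kottwitz map and Newton map}
Let $H$ be a connected reductive group. We use the following standard facts. For (H1)--(H3) see \cite[\S\S3, 5]{Bor98} and \cite[Prop.~6.17]{PR94}. For (H5) see \cite[\S\S4--5]{Kot85}, \cite[\S4]{Kot97} and \cite[1.15]{RR96}.
\begin{itemize}
\item[(H1)] There is a natural map $\ab:H^1(k,H)\to H^1_{\ab}(k,H)$ to an abelian group which is a functor of the Galois module $\pi_1(H)$. In particular an inner twisting identifies these groups. If $P$ is an $H$-torsor with automorphism group $H'$, and $P'$ is an $H'$-torsor, then
\[\ab[P'\times^{H'}P]=\ab[P']+\ab[P].\]
For every place $v$ there is a Tate--Nakayama map $H^1_{\ab}(\Q_v,H)\to\pi_1(H)_{\Gamma_v}$. For finite $v$ it gives $H^1(\Q_v,H)=H^1_{\ab}(\Q_v,H)=\pi_1(H)_{\Gamma_v,\mathrm{tors}}$.
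\item[(H2)] The map $\ab$ sends $\Sha^\infty(H):=\ker[H^1(\Q,H)\to H^1(\R,H)]$ bijectively onto the group $\ker[H^1_{\ab}(\Q,H)\to H^1_{\ab}(\R,H)]$. In particular $\Sha^\infty(H^{\uc})$ is trivial. Also, $H^1(\Q,H)\to H^1(\R,H)$ is surjective.
\item[(H3)] Every class in $H^1(\Q,H)$ comes from a maximal $\Q$-torus of $H$.
\item[(H4)] If $H^{\ad}(\R)$ is compact and $T\subset H_\R$ is a maximal torus, then $H^1(\R,T)\to H^1(\R,H)$ has trivial kernel. (All maximal tori are $H(\R)$-conjugate, and all Weyl group elements have real representatives.)
\item[(H5)] Let $H$ be defined over $\Q_p$. Then $H^1(L,H)$ is trivial. An element $b\in H(L)$ has a Newton cocharacter $\nu_b$, a Kottwitz point $\kappa_H(b)\in\pi_1(H)_{\Gamma_p}$, and a $\sigma$-centralizer $J_b$. For each $\Q_p$-rational character $\chi$ of $H$,
\[\langle\chi,\nu_b\rangle=\langle\chi,\kappa_H(b)\rangle=\ord_p\chi(b).\]
The map $\kappa_H$ is injective on basic $\sigma$-conjugacy classes, that is, those with $\nu_b$ central. If $b$ is basic, then $J_b$ is an inner form of $H$, and $\kappa_H(ub)=\kappa_{J_b}(u)+\kappa_H(b)$ for $u\in J_b(L)=H(L)$. If $P$ is an $H$-torsor over $\Q_p$ and $f\in P(L)$, then $\kappa_H(f^{-1}\sigma(f))=[P]$.
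\end{itemize}

A semisimple automorphism $e$ of an $L$-vector space grades that space by the valuations of its eigenvalues. We write $\val(e)$ for this grading, regarded as a fractional cocharacter. It is centralized by everything that commutes with $e$. If $e$ is a rational point of a torus $T$, then $\val(e)\in X_*(T)_\Q^{\Gamma_p}$ and $\langle\chi,\val(e)\rangle=\ord_p\chi(e)$ for all $\chi\in X^*(T)$.

\subsection{Affine Deligne--Lusztig sets}
Let $\tK\subset G(L)$ be the hyperspecial subgroup determined by $K_p$, and put $K_n=\tK\cap G(L_n)$. Let $\phi_p$ be the characteristic function of $G(L_n)\cap\tK\mu_X(p^{-1})\tK$, where $\mu_X$ is a member of $\{\mu_X\}$ defined over $W(\Fpb)$. For $b\in G(L)$ and semisimple $e\in J_b(\Q_p)$, put
\begin{align*}
X(b)&=\{z\in G(L)/\tK: z^{-1}b\sigma(z)\in\tK\mu_X(p^{-1})\tK\},\\
X(b,e)&=\{z\in X(b): ez=(b\sigma)^nz\}.
\end{align*}
Write $N\delta=\delta\sigma(\delta)\cdots\sigma^{n-1}(\delta)$.

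\begin{lem}[cf.~{\cite[\S1.4]{Kot84}}]\label{lem:p}
Consider the elements $c\in G(L)$ such that $\delta:=cb\sigma(c)^{-1}$ lies in $G(L_n)$ and $N\delta=cec^{-1}$. If $X(b,e)\ne\emptyset$, there is such an element. Whenever there is one, it is unique up to left multiplication by $G(L_n)$, and:
\begin{itemize}[noitemsep]
\item[\rm(a)] $z\mapsto cz$ maps $X(b,e)$ bijectively onto $\{z\in G(L_n)/K_n:\phi_p(z^{-1}\delta\sigma(z))\neq0\}$;
\item[\rm(b)] $\Int(c)$ identifies the centralizer of $e$ in $J_b$ with the $\sigma$-centralizer $G_{\delta\sigma}$ of $\delta$ in $\mathrm{Res}_{L_n/\Q_p}G$;
\item[\rm(c)] $\val(e)=n\nu_b$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\theta=e^{-1}(b\sigma)^n\in G(L)\rtimes\langle\sigma\rangle$. The equation $N\delta=cec^{-1}$ is equivalent to $c\theta c^{-1}=\sigma^n$. It forces $\delta\in G(L_n)$, because $b\sigma$ commutes with $\theta$. This gives the uniqueness statement and (b). By Lang's theorem, every element of $\tK\sigma^n$ is $\tK$-conjugate to $\sigma^n$. Hence $c$ exists if $\theta$ fixes a point of $G(L)/\tK$, and the fixed set of $\sigma^n$ is $G(L_n)/K_n$, which gives (a). Finally, the slope grading of an isocrystal over $\F_{p^n}$ is $1/n$ times the grading by valuations of the eigenvalues of its linear Frobenius, here $N\delta$. This is (c).
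\end{proof}

\subsection{Kottwitz triples and Kottwitz invariant}\label{ss:triples}
Let $\gamma_0\in G(\Q)$ be semisimple and elliptic over $\R$, and put $I_0=G_{\gamma_0}^\circ$. Set
\[
\fD(k)=\ker[H^1(k,I_0)\to H^1(k,G)],\qquad
\Sha=\ker[\Sha^\infty(I_0)\to\Sha^\infty(G)].
\]
By (H2), $\Sha$ is an abelian group. Let $\fK$ be the finite group of those elements of $(Z(\hat I_0)/Z(\hat G))^\Gamma$ that lift to $Z(\hat I_0)^{\Gamma_v}$ for every $v$. Recall that $\pi_1(I_0)_{\Gamma_v}$ is the character group of $Z(\hat I_0)^{\Gamma_v}$; we write characters additively. A class $a_v\in\fD(\Q_v)$ gives a character of $Z(\hat I_0)^{\Gamma_v}Z(\hat G)$ trivial on $Z(\hat G)$, and so a character of $\fK$. For a family $a=(a_v)$, trivial for almost all $v$, let $\obs(a)$ be the sum of these characters.

\begin{lem}[Kottwitz]\label{lem:obs}
The family $a$ comes from $\fD(\Q)$ if and only if $\obs(a)=0$. In particular, when $a_\infty$ is trivial, $a$ comes from $\Sha$ if and only if $\obs(a)=0$.
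\end{lem}

\begin{proof}
For $G^{\der}$ simply connected this is \cite[Thm.~6.6]{Kot86}. In general take a $z$-extension $G'\to G$, with kernel an induced torus $Z$, and lift $\gamma_0$ to $G'(\Q)$. The centralizer of the lift is the preimage of $I_0$. Since $G'(k)\to G(k)$ is onto, the set $\fD(k)=G(k)\backslash(G/I_0)(k)$ does not change on passing to $G'$. Neither does $Z(\hat I_0)/Z(\hat G)$. Since $\hat Z^{\Gamma_v}$ is connected, $H^1(\Q_v,Z(\hat G))\to H^1(\Q_v,Z(\hat G'))$ is injective, so $\fK$ does not change either. The pairings agree by functoriality.
\end{proof}

A \emph{parameter} is an element $\alpha=(\alpha_v)\in\bigoplus_{v<\infty}\pi_1(I_0)_{\Gamma_v}$ whose image in $\pi_1(G)_{\Gamma_v}$ is $0$ for $v\ne p$ and $-\mu^\natural$ for $v=p$. Let $\alpha_\infty\in\pi_1(I_0)_{\Gamma_\infty}$ be the image of $\mu_h$, for any $h\in X$ that factors through a maximal torus of $I_{0,\R}$; it is independent of $h$ \cite[Lem.~5.1]{Kot90}. Extend each $\alpha_v$ to the character of $Z(\hat I_0)^{\Gamma_v}Z(\hat G)$ whose restriction to $Z(\hat G)$ is $\mu^\natural$ for $v=\infty$, is $-\mu^\natural$ for $v=p$, and is trivial otherwise. The sum of these characters is a character $\inv(\alpha)$ of $\fK$, the \emph{Kottwitz invariant}. By definition,
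\begin{equation}\label{eq:inv}
\inv(\alpha+a)=\inv(\alpha)+\obs(a)\qquad\text{for }a\in\textstyle\bigoplus_{v<\infty}\fD(\Q_v).
\end{equation}

\begin{defn}
A \emph{stable Kottwitz triple} of level $n$ is a triple $(\gamma_0;\gamma,\delta)$ with $\gamma_0$ as above, $\gamma\in G(\A_f^p)$, $\delta\in G(L_n)$ and $\kappa_G(\delta)=-\mu^\natural$, for which there is an auxiliary datum $\bg=((g_v)_{v\ne p,\infty},c)\in G(\bar\A_f^p)\times G(L)$ satisfying
\begin{align*}
g_v\gamma_0g_v^{-1}&=\gamma_v, & g_v^{-1}\tau(g_v)&\in I_0(\Qb_v)\quad(\tau\in\Gamma_v),\\
c\gamma_0c^{-1}&=N\delta, & b:=c^{-1}\delta\sigma(c)&\in I_0(L).
\end{align*}
Such a datum defines a parameter $\alpha(\bg)$, with components $[g_v^{-1}\tau(g_v)]$ for $v\neq p$ and $\kappa_{I_0}(b)$ at $p$. The triple has \emph{trivial Kottwitz invariant} if $\inv(\alpha(\bg))=0$ for some $\bg$. \emph{Equivalence} of triples means stable conjugacy of $\gamma_0$, conjugacy of each $\gamma_v$ under $G(\Q_v)$, and $\sigma$-conjugacy of $\delta$ under $G(L_n)$.
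\end{defn}

By \cite[Prop.~7.1]{Kot86}, the middle condition is the same as conjugacy of $\gamma$ under $G(\A_f^p)$. By Lemma~\ref{lem:p}(c) we have $n\nu_b=\val(\gamma_0)$, so $b$ is basic in $I_0$.

Put $G_v=G_{\gamma_v}$ for $v\ne p,\infty$ and $G_p=G_{\delta\sigma}$. Choose $\bg$ with $\inv(\alpha(\bg))=0$. It makes each $G_v^\circ$ an inner form of $I_0$, so that $H^1(\Q_v,I_0)=H^1(\Q_v,G_v^\circ)$. Let $I_0(\infty)$ be the inner form of $I_{0,\R}$ with compact adjoint group, and $A_G$ the maximal $\Q$-split central torus of $G$. The constant in \eqref{eq:main} is given by
\begin{align*}
\tilde i(\gamma_0;\gamma,\delta)&=\Bigl|\ker\Bigl[\Sha\to\prod_{v<\infty}H^1(\Q_v,G_v)\Bigr]\Bigr|,\\
c(\gamma_0;\gamma,\delta)&=\frac{\tilde i(\gamma_0;\gamma,\delta)}{|\pi_0(G_{\gamma_0})(\Q)|}\cdot\frac{\tau(I_0)}{\vol(A_G(\R)^\circ\backslash I_0(\infty)(\R))},
\end{align*}
where $\tau(I_0)$ is the Tamagawa number. For the triples that contribute to \eqref{eq:main}, Corollary~\ref{cor:count} will show that $\tilde i$ is independent of $\bg$. Finally,
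\[
\Orb_\gamma(f^p)=\int_{G_\gamma^\circ(\A_f^p)\backslash G(\A_f^p)}f^p(z^{-1}\gamma z)\,dz,\qquad
\TO_\delta(\phi_p)=\int_{G_p^\circ(\Q_p)\backslash G(L_n)}\phi_p(z^{-1}\delta\sigma(z))\,dz.
\]
Here $K^p$ and $K_n$ have volume $1$. The measures on $G_\gamma^\circ(\A_f^p)$, $G_p^\circ(\Q_p)$ and $I_0(\infty)(\R)$ are transferred from a factorization of the Tamagawa measure of $I_0$.

The next lemma only confirms that the index set in \eqref{eq:main} is well defined.

\begin{lem}\label{lem:rep}
Let $\gamma_1$ be stably conjugate to $\gamma_0$. If $(\gamma_1;\gamma,\delta)$ is a stable Kottwitz triple with trivial invariant, then so is $(\gamma_0;\gamma,\delta)$.
\end{lem}

\begin{proof}
Write $\gamma_1=g\gamma_0g^{-1}$, where $gI_0$ is defined over $\Q$, with class $a\in\fD(\Q)$. Pick an $L$-point $g'$ of $gI_0$. If $((g_v),c)$ is an auxiliary datum for $\gamma_1$, then $((g_vg),cg')$ is one for $\gamma_0$. By (H1) and (H5), this change adds $a_v$ to $\alpha_v$ for finite $v$. As $\obs(a)=0$, it suffices to show that it also adds $a_\infty$ to $\alpha_\infty$.

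Take an elliptic maximal torus $T\ni\gamma_0$ of $G_\R$ and an $h\in X$ factoring through it. We may move $g$ within $G(\R)gI_0(\C)$. The map $H^1(\R,T)\to H^1(\R,I_0)$ is onto \cite[10.2]{Kot86}, and elliptic maximal tori are $G(\R)$-conjugate. So we may assume that $g$ normalizes $T$, with image $w$ in the Weyl group, and then that $g$ comes from the compact form of $G^{\uc}$ defined by $\Int\mu_h(-1)$. Now $g^{-1}\bar g=(w^{-1}\mu_h-\mu_h)(-1)$. Thus $a_\infty$ corresponds to the $2$-torsion element $w^{-1}\mu_h-\mu_h$, which is the difference of the two values of $\alpha_\infty$.
\end{proof}

\subsection{Special elements}
Call $\gamma_0\in G(\Q)$ \emph{special} if there are a maximal $\Q$-torus $T\ni\gamma_0$ of $G$ and an $h\in X$ factoring through $T_\R$ such that $\val(\gamma_0)=-n\bar\mu_h$.

\begin{prop}\label{prop:special}
If $(\gamma_0;\gamma,\delta)$ is a stable Kottwitz triple with $\TO_\delta(\phi_p)\ne0$, then $\gamma_0$ is stably conjugate to a special element.
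\end{prop}

\begin{proof}
Let $b\in I_0(L)$ come from an auxiliary datum. By Lemma~\ref{lem:p}, $X(b)\ne\emptyset$ and $n\nu_b=\val(\gamma_0)$. Choose a maximal $\Q$-torus $T\subset I_0$ that is elliptic in $I_0$ at $p$ and elliptic in $G$ at $\infty$ \cite[Thm.~6.21 and \S7.1, Cor.~3]{PR94}.

\emph{Step 1: there is $\mu\in X_*(T)\cap\{\mu_X\}$ with $\bar\mu=-\nu_b$.}
Let $A$ be the maximal split subtorus of $T_{\Q_p}$ and $M$ its centralizer in $G_{\Q_p}$. Then $M\supset I_{0,\Q_p}$, and $M$ is a Levi factor of a parabolic $\Q_p$-subgroup $P$. Conjugating $K_p$ by an element of $G(\Q_p)$ does not affect the non-emptiness of $X(b)$. So we may assume that the vertex of $K_p$ lies in the apartment of a maximal split torus containing $A$. Let $S\subset M$ be the centralizer of that torus, and $SU\subset P_L$ a Borel subgroup of $G_L$.

By the Iwasawa decompositions of $G$ and $M$, there is $z\in P(L)$ with
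\[
z^{-1}b\sigma(z)=u\,\lambda(p^{-1})\,k\ \in\ \tK\mu_X(p^{-1})\tK,
\qquad u\in U(L),\ \lambda\in X_*(S),\ k\in M(L)\cap\tK.
\]
The dominant conjugate of $-\lambda$ is then at most that of $-\mu_X$ in the dominance order \cite[4.4.4]{BT72}. Since $\mu_X$ is minuscule, $\lambda\in\{\mu_X\}$. Let $\mu\in X_*(T)$ be geometrically conjugate to $\lambda$ in $M$. For every $\Q_p$-rational character $\chi$ of $M$, regarded as a character of $P$, we get
\[
\langle\chi,\nu_b\rangle=\ord_p\chi(b)=-\langle\chi,\lambda\rangle=-\langle\chi,\bar\mu\rangle .
\]
Both $\nu_b$ and $\bar\mu$ lie in $X_*(T)_\Q^{\Gamma_p}=X_*(A)_\Q$, and these characters separate the points of $X_*(A)_\Q$. So $\bar\mu=-\nu_b$.

\emph{Step 2: moving $\mu$ into $X$.}
Choose $h\in X$ factoring through $T_\R$, and $w\in G^{\uc}(\C)$ normalizing $T$ with $\Int(w)\mu=\mu_h$. Let $\tilde T$ be the preimage of $T$ in $G^{\uc}$. Complex conjugation acts on $X_*(\tilde T)$ as $-1$, so $w^{-1}\bar w\in\tilde T(\C)$. By (H2) the class of this cocycle lifts to $H^1(\Q,\tilde T)$, and the lift dies in $H^1(\Q,G^{\uc})$. Hence there is $g\in G^{\uc}(\Qb)$ such that $g\tilde T$ is defined over $\Q$ and $g\in g_\infty w\tilde T(\C)$ for some $g_\infty\in G^{\uc}(\R)$. Then $\Int(g)|_T$ is defined over $\Q$ and carries $\mu$ to $\mu_{h'}$, where $h'=\Int(g_\infty)h\in X$. So $g\gamma_0g^{-1}$ is special.
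\end{proof}

%=====================================================
\section{Proof of the Kottwitz formula}

\subsection{Kisin's results on a single isogeny class}
Let $\sS_K$ be the canonical smooth integral model at $\wp$ \cite{Kis10,KMP16}, and $\sS=\varprojlim_{K^p}\sS_{K_pK^p}$. The construction uses an embedding $G\subset\mathrm{GSp}(V)$ and a family of tensors on $V$ with stabilizer $G$.

A point $x\in\sS(\Fpb)$ gives an abelian variety $A_x$. For finite $v\ne p$, put $k_v=\Q_v$ and let $H_v(x)$ be the rational Tate module. Put $k_p=L$ and let $(H_p(x),F)$ be the isocrystal dual to $H^1_{\mathrm{cris}}(A_x)$, with slope grading $\nu_x$. Each $H_v(x)$ carries a family of tensors, fixed by $F$ if $v=p$. A \emph{frame} at $v$ over a $k_v$-algebra $R$ is a tensor-preserving isomorphism $V\otimes_\Q R\to H_v(x)\otimes_{k_v}R$. The frames form a $G$-torsor over $k_v$. The level structure of $x$ gives a frame over $\Q_v$ for each $v\ne p$. A frame at $p$ over $L$ turns $F$ into $b\sigma$ with $b\in G(L)$.

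Let $\Isog(x,x')$ be the $\Q$-scheme whose $R$-points are the invertible elements of $\Hom(A_x,A_{x'})\otimes R$ that preserve the tensors at all finite $v$. Such elements respect the polarizations up to a scalar. We call the $\Q$-points \emph{isogenies}, and put $I_x=\Isog(x,x)$. By positivity of the Rosati involution, $I_x(\R)$ is compact modulo scalars. So $I_x(\Q)$ consists of semisimple elements and is discrete in $I_x(\A_f)$. For sufficiently divisible $d$, the $p^d$-Frobenius endomorphism $\pi$ is a central element of $I_x(\Q)$ with $\val(\pi)=-d\nu_x$. Thus $\nu_x$ is a central fractional cocharacter of $I_x$.

A \emph{special datum} $s=(T,i,\mu)$ consists of a $\Q$-torus $T$, an isomorphism $i$ from $T$ onto a maximal $\Q$-torus of $G$, and $\mu\in X_*(T)$ such that $i\circ\mu=\mu_h$ for some $h\in X$. Let $x_s\in\sS(\Fpb)$ be the reduction of the special point $[h,1]$. We use two standard properties of these points.
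\begin{itemize}
\item[(CM1)] For special data $s=(T,i,\mu)$ and $s'=(T,i',\mu)$, put
\[Q(s,s')=\{g\in G:\Int(g)\circ i=i'\}.\]
There is a $\Q$-morphism $Q(s,s')\to\Isog(x_s,x_{s'})$, compatible with composition. For $s=s'$ it is an embedding $T\to I_{x_s}$.
\item[(CM2)] At each finite $v$, the point $x_s$ has a $T$-equivariant frame over $k_v$. For $v\ne p$ the level structure is one. For such a frame at $p$ we have $b\in i(T)(L)$ and $\kappa_T(b)=-\mu$. In particular $\nu_{x_s}=-\bar\mu$.
\end{itemize}
Indeed, a linear map $V\to V$ intertwining $i$ and $i'$ is a morphism of Hodge structures, hence a homomorphism up to isogeny of the two CM abelian varieties, and it can be reduced modulo $p$. The comparison isomorphisms are functorial and respect the tensors \cite[\S1.3]{Kis17}. This gives (CM1) and, as $H^1(L,T)$ is trivial, the frames in (CM2). The formula for $\kappa_T(b)$ is \cite[Prop.~1.20]{RZ96}, applied to the crystalline representation on the $p$-adic Tate module, which has values in $T(\Q_p)$; see also \cite[\S\S12--13]{Kot92}.

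\begin{thm}[Kisin]\label{thm:Kisin}
Let $x\in\sS(\Fpb)$, and choose a frame at $p$ over $L$.
\begin{itemize}
\item[\rm(I)] \textup{\cite[1.4.13, 1.4.15, 2.1.3]{Kis17}} The set of points isogenous to $x$ is in bijection with $I_x(\Q)\backslash(X(b)\times G(\A_f^p))$. Here $I_x(\Q)$ acts through the frames, $G(\A_f^p)$ acts by right translation, and $\Phi$ acts by $(b\sigma)^r$ on $X(b)$.
\item[\rm(Ta)] \textup{\cite[2.3.2]{Kis17}} For sufficiently divisible $d$ and every finite $v$, the group $I_x\otimes k_v$ is the group of tensor-preserving automorphisms of $H_v(x)$ that commute with $\pi$. In particular $I_x$ is connected reductive, of the same rank as $G$.
\item[\rm(SCM)] \textup{\cite[2.2.2, 2.2.3, 2.2.5]{Kis17}} Let $T\subset I_x$ be a maximal $\Q$-torus. Call $\mu\in X_*(T)$ \emph{liftable} if $\bar\mu=-\nu_x$ and the frame carries $\mu$ into $\{\mu_X\}$. Liftable cocharacters exist. For each of them there are a special datum $s=(T,i,\mu)$ and a $T$-equivariant isogeny $x\to x_s$.
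\end{itemize}
\end{thm}

We have dualized Kisin's statements. His set $X(b)$ involves a $\sigma$-translate of the cocharacter, which is harmless because of the equivariant bijection $z\mapsto b\sigma(z)$. The restrictions at $p=2$ in \cite{Kis17} are removed by \cite{KMP16}; see also \cite[\S\S5--6]{KSZ}.

\subsection{Oriented pairs and their classification}

\begin{defn}
A \emph{pair} is $y=(x,\epsilon)$ with $x\in\sS(\Fpb)$, $\epsilon\in I_x(\Q)$ and $\val(\epsilon)=n\nu_x$. Let $\Isog(y,y')\subset\Isog(x,x')$ be the subscheme of elements carrying $\epsilon$ to $\epsilon'$. Put $I_y^+=\Isog(y,y)$, and let $I_y$ be its neutral component. A \emph{lift} of $y$ is a special datum $s=(T,i,\mu)$, with $T$ a maximal torus of $I_y$, together with a $T$-equivariant isogeny $x\to x_s$.
\end{defn}

The maximal tori of $I_y$ are the maximal tori of $I_x$ containing $\epsilon$. By (SCM), each maximal $\Q$-torus of $I_y$ occurs in a lift.

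\begin{lem}\label{lem:Tate}
For every finite $v$, the group $I_y^+\otimes k_v$ is the group of tensor-preserving automorphisms of $H_v(x)$ that commute with $\epsilon$.
\end{lem}

\begin{proof}
By (Ta), it suffices to show that a power of $\pi$ lies in the Zariski closure of $\epsilon^{\Z}$. Let $T\subset I_y$ be a maximal $\Q$-torus, and $\chi\in X^*(T)$ a character with $\chi(\epsilon)=1$. We must show that $\chi(\pi)$ is a root of unity.

Every Galois conjugate of $\chi$ kills $\epsilon$, and $\val(\pi)$ is a multiple of $\val(\epsilon)$. So $\chi(\pi)$ is a unit at all places above $p$. Being a monomial in the eigenvalues of $\pi$, it is a unit at the other finite places, and its archimedean absolute values are all equal. They equal $1$ by the product formula, and Kronecker's theorem applies.
\end{proof}

Let $v$ be a finite place, $k_v\to\C$ any field embedding, and $\eta$ a frame at $v$ over $\C$. Define
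\[
j_\eta:I_{y,\C}\to G_\C,\qquad u\mapsto\eta^{-1}u\eta .
\]
By Lemma~\ref{lem:Tate}, $j_\eta$ is an isomorphism onto the connected centralizer of $j_\eta(\epsilon)$. Let $\cJ(y)$ be the set of all $j_\eta$, for all $v$, all embeddings and all frames. Because the embedding is allowed to vary, $\cJ(y)$ is stable under $\Aut(\C)$.

\begin{lem}\label{lem:class}
The set $\cJ(y)$ is a single $G(\C)$-conjugacy class. If $(T,i,\mu)$ is a lift of $y$, the members of $\cJ(y)$ that extend $i$ form one non-empty $i(T)(\C)$-orbit.
\end{lem}

\begin{proof}
For fixed $v$ and $k_v\to\C$, the $j_\eta$ form a conjugacy class. By (CM2) this class has a member extending $i$. Two members of $\cJ(y)$ extending $i$ have the same image $G_{i(\epsilon)}^\circ$ and agree on a maximal torus. So they are conjugate under $i(T)(\C)$.
\end{proof}

\begin{defn}
Let $\gamma_0\in G(\Q)$ be semisimple and $I_0=G_{\gamma_0}^\circ$. An \emph{orientation} of $y$ over $\gamma_0$ is an $\Aut(\C)$-stable $I_0(\C)$-orbit $\psi$ in $\{j\in\cJ(y):j(\epsilon)=\gamma_0\}$.
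\end{defn}

The geometric components of the $\Q$-scheme $\underline{\mathrm{Isom}}(I_y,I_0)$ are the orbits of $I_0^{\ad}$. So an orientation is a geometric component that is defined over $\Q$, and we also write $\psi$ for this $\Q$-scheme. It is a class of inner twistings, and it identifies the Galois modules $\pi_1(I_y)$ and $\pi_1(I_0)$.

\begin{prop}\label{prop:orient}
The elements $\gamma_0$ over which a pair $y$ can be oriented form one stable conjugacy class. For every lift $(T,i,\mu)$ of $y$, the element $i(\epsilon)$ is special and belongs to this class. Over each $\gamma_0$ in the class there are exactly $|\pi_0(G_{\gamma_0})(\Q)|$ orientations.
\end{prop}

\begin{proof}
Since $i$ is defined over $\Q$, the set of its extensions in $\cJ(y)$ is $\Aut(\C)$-stable. By Lemma~\ref{lem:class} it lies in a single orbit of $G_{i(\epsilon)}^\circ(\C)$. This orbit is therefore an orientation over $i(\epsilon)$; call it $\psi_i$. The element $i(\epsilon)$ is special because $\val(\epsilon)=n\nu_x=-n\bar\mu$.

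Now let $j$ belong to an orientation over $\gamma_0$, so that ${}^\tau j=\Int(a_\tau)j$ with $a_\tau\in I_0(\C)$ for each $\tau\in\Aut(\C)$. Any other member of $\cJ(y)$ is $j'=\Int(g)j$ with $g\in G(\C)$. Suppose that $j'(\epsilon)=g\gamma_0g^{-1}$ is rational. We have
\[
{}^\tau j'=\Int\bigl(\tau(g)a_\tau g^{-1}\bigr)j'.
\]
The centralizer of $I_0$ in $G$ lies in $I_0$, since $I_0$ contains a maximal torus. So $j'$ belongs to an orientation if and only if $\tau(g)a_\tau g^{-1}\in gI_0g^{-1}$ for all $\tau$, that is, if and only if $gI_0$ is defined over $\Q$. This proves the first assertion. Taking $g\in G_{\gamma_0}(\C)$ proves the last.
\end{proof}

Fix a special element $\gamma_0$. For oriented pairs $\by=(y,\psi)$ and $\by'=(y',\psi')$ over $\gamma_0$, define a $\Q$-scheme
\[
P(\by,\by')=\{f\in\Isog(y,y'):\psi'\circ\Int(f)=\psi\}.
\]
By Lemma~\ref{lem:Tate}, a frame $\eta$ with $j_\eta\in\psi$ identifies $I_{y,\C}^+$ with $G_{\gamma_0,\C}$, and the stabilizer of $\psi$ with $I_{0,\C}$. Hence $P(\by,\by)=I_y$, and in general $P(\by,\by')$ is either empty or an $I_y$-torsor. Call $\by$ and $\by'$ \emph{isogenous} if $P(\by,\by')(\Q)\ne\emptyset$, and let $\cM(\gamma_0)$ be the set of isogeny classes.

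By (H1) and (H2), $\psi$ identifies $\Sha^\infty(I_y)$ with $\Sha^\infty(I_0)$. If $(T,i,\mu)$ is a lift of $y$ and $j\in\psi(\C)$, then $i$ and $j|_T$ are conjugate by Lemma~\ref{lem:class}, so they induce the same map $X_*(T)\to\pi_1(G)$. Therefore
\begin{equation}\label{eq:compat}
\Sha^\infty(T)\to\Sha^\infty(I_y)=\Sha^\infty(I_0)\to\Sha^\infty(G)\quad\text{is the map induced by }i.
\end{equation}

\begin{thm}\label{thm:torsor}
The scheme $P(\by,\by')$ is always an $I_y$-torsor, and its class $\beta(\by,\by')$ lies in $\Sha$. For fixed $\by$, the map $\by'\mapsto\beta(\by,\by')$ is a bijection $\cM(\gamma_0)\to\Sha$.
\end{thm}

\begin{proof}
\emph{Step 1: the torsor.}
The isomorphisms $\theta:I_y\to I_{y'}$ with $\psi'\circ\theta=\psi$ form an $I_y^{\ad}$-torsor over $\Q$. By (H3) it comes from the image in $I_y^{\ad}$ of a maximal $\Q$-torus $T\subset I_y$. So it has a $\Qb$-point $\theta$ whose restriction to $T$ is defined over $\Q$. Use $\theta$ to regard $T$ as a maximal torus of $I_{y'}$ too. Then $\epsilon=\epsilon'$ in $T(\Q)$, and $\cJ(y')\circ\theta=\cJ(y)$ by Lemma~\ref{lem:class}.

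A cocharacter $\mu$ of $T$ is liftable for $x$ exactly when $n\bar\mu=-\val(\epsilon)$ and $j\circ\mu\in\{\mu_X\}$ for $j\in\cJ(y)$. So the same cocharacters are liftable for $x$ and for $x'$. Choose one. By (SCM) we may assume that $x=x_s$ and $x'=x_{s'}$, with $s=(T,i,\mu)$ and $s'=(T,i',\mu)$.

Both $i$ and $i'$ extend to members of $\cJ(y)$. Hence they are conjugate, and $Q=Q(s,s')$ is a $T$-torsor. If $f$ is the image under (CM1) of a complex point of $Q$, then $\Int(f)$ and $\theta$ agree on $T$, so they differ by an inner automorphism. Thus (CM1) gives a $T$-equivariant map $Q\to P(\by,\by')$, and $P(\by,\by')$ is the $I_y$-torsor induced from $Q$.

Let $h,h'\in X$ correspond to $i\circ\mu$ and $i'\circ\mu$, and choose $g_\infty\in G(\R)$ carrying $h$ to $h'$. Then $g_\infty^{-1}Q$ is a coset of $i(T)$, defined over $\R$, in the centralizer of $\mu_h$. This centralizer equals that of $h$ and has compact adjoint group. So $Q(\R)\neq\emptyset$ by (H4). Since $Q$ is a coset in $G$, its class dies in $H^1(\Q,G)$. By \eqref{eq:compat}, $\beta(\by,\by')\in\Sha$.

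\emph{Step 2: injectivity.}
The scheme $P(\by',\by'')$ is the scheme of isomorphisms from the $I_y$-torsor $P(\by,\by')$ to the $I_y$-torsor $P(\by,\by'')$. If these have the same class, it has a rational point.

\emph{Step 3: surjectivity.}
Let $\beta\in\Sha\subset\Sha^\infty(I_y)$. By (H3) and (H4), $\beta$ comes from some $\tilde\beta\in\Sha^\infty(T)$, with $T\subset I_y$ a maximal $\Q$-torus. We may assume that $x=x_s$ with $s=(T,i,\mu)$. By \eqref{eq:compat}, $i(\tilde\beta)$ dies in $H^1(\Q,G)$. So $\tilde\beta$ is the class of a coset $Q=g\,i(T)$ defined over $\Q$. Then $i'=\Int(g)\circ i$ is defined over $\Q$, and $s'=(T,i',\mu)$ is a special datum because $Q(\R)\ne\emptyset$.

By (CM2), $y'=(x_{s'},\epsilon)$ is a pair, and (CM1) maps $Q=Q(s,s')$ to $\Isog(y,y')$. Let $f$ be the image of a complex point of $Q$, and put $\psi'=\psi\circ\Int(f)^{-1}$. This orbit lies in $\cJ(y')$ because $f$ carries frames to frames. It does not depend on the chosen point of $Q$, so it is $\Aut(\C)$-stable. Hence $\by'=(y',\psi')$ is an oriented pair. The torsor $P(\by,\by')$ is induced from $Q$, so its class is $\beta$.
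\end{proof}

We now attach local invariants to $\by$. For finite $v$, let $\cT_v(\by)$ be the $k_v$-scheme of frames $\eta$ with $\eta^{-1}\epsilon\eta=\gamma_0$ and $j_\eta\in\psi$. It is non-empty by Lemma~\ref{lem:class}, and it is an $I_0$-torsor with automorphism group $I_y\otimes k_v$. For $v\ne p$ put
\[\alpha_v(\by)=[\cT_v(\by)]\in H^1(\Q_v,I_0).\]
At $p$, choose $\eta\in\cT_p(\by)(L)$. The frame $\eta_1=F\eta\sigma^{-1}$ satisfies $j_{\eta_1}={}^\sigma j_\eta$, so it also lies in $\cT_p(\by)(L)$, because $\psi$ is defined over $\Q$. Hence $\eta^{-1}F\eta=b\sigma$ with $b\in I_0(L)$. The element $b$ is basic, since $n\nu_b=\val(\gamma_0)$, and $j_\eta$ identifies $I_{y,\Q_p}$ with its $\sigma$-centralizer in $I_0$. Put
\[\alpha_p(\by)=\kappa_{I_0}(b).\]

\begin{prop}\label{prop:local}
\begin{itemize}[noitemsep]
\item[\rm(a)] For all finite $v$ we have $\alpha_v(\by')=\alpha_v(\by)+\beta(\by,\by')_v$.
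\item[\rm(b)] Each family $\alpha(\by)=(\alpha_v(\by))_v$ is a parameter with $\inv(\alpha(\by))=0$.
\item[\rm(c)] If $\bg$ is an auxiliary datum of a triple $(\gamma_0;\gamma,\delta)$ and $\inv(\alpha(\bg))=0$, then $\alpha(\bg)=\alpha(\by)$ for some $\by$.
\end{itemize}
\end{prop}

\begin{proof}
(a) For $v\ne p$, composition gives $\cT_v(\by')=P(\by,\by')\times^{I_y}\cT_v(\by)$, and (H1) applies. At $p$, take $f\in P(\by,\by')(L)$. The frame $f\eta\in\cT_p(\by')(L)$ gives $b'=j_\eta(f^{-1}\sigma(f))\,b$, and (H5) applies.

(b) As $\gamma_0$ is special, there is a special datum $s=(T,i,\mu_h)$, with $i$ an inclusion, such that $\gamma_0\in T(\Q)$ and $\val(\gamma_0)=-n\bar\mu_h$. By (CM2), $\by_0=((x_s,\gamma_0),\psi_i)$ is an oriented pair, and the $T$-equivariant frames lie in $\cT_v(\by_0)$. So
\[
\alpha_v(\by_0)=0\quad(v\ne p,\infty),\qquad\alpha_p(\by_0)=-\mu_h,\qquad\alpha_\infty=\mu_h .
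\]
The extended characters at $p$ and $\infty$ are the restrictions of $-\mu_h$ and $\mu_h\in X^*(\hat T)$. Hence $\inv(\alpha(\by_0))=0$. The general case follows from (a), \eqref{eq:inv} and Lemma~\ref{lem:obs}.

(c) Put $a=\alpha(\bg)-\alpha(\by_0)$. Each $a_v$ dies in $\pi_1(G)_{\Gamma_v}$. Moreover $a_p$ is torsion by (H5), because the two elements of $I_0(L)$ involved both have Newton cocharacter $\val(\gamma_0)/n$. So $a\in\bigoplus_{v<\infty}\fD(\Q_v)$, and $\obs(a)=0$ by \eqref{eq:inv}. By Lemma~\ref{lem:obs}, $a$ comes from some $\beta\in\Sha$. Theorem~\ref{thm:torsor} provides $\by$ with $\beta(\by_0,\by)=\beta$, and (a) finishes the proof.
\end{proof}

Call a pair $y$ \emph{relevant} if $X(b,\epsilon)\ne\emptyset$, where $b$ and $\epsilon$ are read in a frame at $p$. In that case Lemma~\ref{lem:p} gives $\delta\in G(L_n)$, and the level structure turns $\epsilon$ into $\gamma\in G(\A_f^p)$. The classes of $\gamma$ and $\delta$ depend only on the isogeny class of $y$. If $\by$ is relevant and oriented over $\gamma_0$, put $t(\by)=(\gamma_0;\gamma,\delta)$.

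\begin{cor}\label{cor:count}
Let $\gamma_0$ be special. For relevant $\by$, the triple $t(\by)$ is a stable Kottwitz triple with trivial invariant and $\TO_\delta(\phi_p)\ne0$. Conversely, every such triple $(\gamma_0;\gamma,\delta)$ is equivalent to $t(\by)$ for exactly $\tilde i(\gamma_0;\gamma,\delta)$ relevant classes $\by\in\cM(\gamma_0)$.
\end{cor}

\begin{proof}
Let $\by$ be relevant. We may assume that $x=x_s$ for a lift $s=(T,i,\mu)$, so that $\gamma=i(\epsilon)$. By the proof of Proposition~\ref{prop:orient}, $\psi_i=\Int(g)\psi$ for some $g\in G(\Qb)$ with $gI_0$ defined over $\Q$. Take $g_v=g$ for all $v\ne p$. Take $c$ from Lemma~\ref{lem:p}, applied in a frame belonging to $\cT_p(\by)(L)$. This is an auxiliary datum for $t(\by)$, and its parameter is $\alpha(\by)$. The first assertion follows from Proposition~\ref{prop:local}(b) and Lemma~\ref{lem:p}(a).

Conversely, let $\bg=((g_v),c)$ be an auxiliary datum with $\inv(\alpha(\bg))=0$, and choose $\by$ with $\alpha(\by)=\alpha(\bg)$. For $v\ne p$ there is $\eta_v\in\cT_v(\by)(\Qb_v)$ with cocycle $g_v^{-1}\tau(g_v)$. Then $\eta_vg_v^{-1}$ is a frame over $\Q_v$ in which $\epsilon$ becomes $\gamma_v$. Since $\kappa_{I_0}$ is injective on basic classes, there is $\eta_p\in\cT_p(\by)(L)$ in which $F$ becomes $c^{-1}\delta\sigma(c)\sigma$. In the frame $\eta_pc^{-1}$, the operators $F$ and $\epsilon$ become $\delta\sigma$ and $N\delta$. So $\by$ is relevant by Lemma~\ref{lem:p}(a), and $t(\by)$ is equivalent to the given triple. By Lemmas~\ref{lem:Tate} and~\ref{lem:p}(b), these frames identify $I_y^+\otimes\Q_v$ with $G_v$ for all finite $v$, compatibly with the inner twistings from $I_0$.

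Another oriented pair $\by'$ is relevant with the same triple if and only if, for every finite $v$, there is an isomorphism $H_v(x)\to H_v(x')$ respecting the tensors, the automorphisms $\epsilon,\epsilon'$, and $F$ when $v=p$. Such isomorphisms are the $\Q_v$-points of a $G_v$-torsor. This torsor receives an equivariant map from $\Isog(y,y')_{\Q_v}$, and hence equals it. Since $\Isog(y,y')$ is induced from $P(\by,\by')$, the condition says that $\beta(\by,\by')$ dies in every $H^1(\Q_v,G_v)$. By Theorem~\ref{thm:torsor}, it holds for exactly $\tilde i(\gamma_0;\gamma,\delta)$ classes $\by'$.
\end{proof}

\subsection{Counting the fixed points}
By linearity we may take $f^p$ to be the characteristic function of $K^pg^{-1}K^p$, with $g\in G(\A_f^p)$. Put $K^p_g=K^p\cap gK^pg^{-1}$. On the special fibre, $\Phi^m\times f^p$ is given by the correspondence from $\sS_{K_pK^p_g}$ to $\sS_K$ with the two maps $z\mapsto zg$ and $z\mapsto\Phi^mz$. The first map is \'etale and the second has zero differential. So the fixed points are transversal and finite in number. Let $T(m,f^p)$ be the sum, over the fixed points, of the trace of the correspondence on the stalk of $\sF$.

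\begin{thm}\label{thm:fixed}
For every $m\geq1$, the number $T(m,f^p)$ equals the right side of \eqref{eq:main}.
\end{thm}

\begin{proof}
\emph{Step 1: from fixed points to pairs.}
Consider one isogeny class, described by (I). The group $I_x(\Q)$ acts freely on $X(b)\times G(\A_f^p)/K^p$. Indeed, a stabilizer is discrete and bounded in $I_x(\A_f)$, hence finite, hence trivial because $K^p$ is small. A point $(z_p,z^p)\in X(b)\times G(\A_f^p)/K_g^p$ represents a fixed point exactly when there is $\epsilon\in I_x(\Q)$ with
\[
(b\sigma)^nz_p=\epsilon z_p,\qquad (z^p)^{-1}\epsilon z^p\in K^pg^{-1},
\]
and then $\epsilon$ is unique. By Lemma~\ref{lem:p}, $y=(x,\epsilon)$ is a relevant pair. In $\sS(\Fpb)$ we have $\Phi^m[z_p,z^p]=[z_p,\epsilon^{-1}z^p]$. So the trace on the stalk is $\tr\xi(\gamma_\ell)$ \cite[\S16]{Kot92}, and this equals $\tr\xi(\gamma_0)$ for any $\gamma_0$ over which $y$ can be oriented.

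The group $K^p$ permutes $K^p\backslash K^pg^{-1}K^p$ transitively from the right, and the stabilizer of $K^pg^{-1}$ is $K_g^p$. Hence the solutions $(z_p,z^p)$ for a given $\epsilon$ project bijectively onto
\[
Y(y)=X(b,\epsilon)\times\{z\in G(\A_f^p)/K^p:f^p(z^{-1}\gamma z)\ne0\}.
\]
It follows that
\[
T(m,f^p)=\sum_y|I_y^+(\Q)\backslash Y(y)|\,\tr\xi(\gamma_0),
\]
where $y$ runs through the isogeny classes of relevant pairs.

\emph{Step 2: from pairs to oriented pairs.}
Choose one special element $\gamma_0$ in each stable class that contains one. By Proposition~\ref{prop:orient}, each $y$ can be oriented over exactly one of these, and the set $\Psi$ of its orientations has $|\pi_0(G_{\gamma_0})(\Q)|$ elements. The group $I_y^+(\Q)$ acts freely on $Y(y)$, and it acts on $\Psi$ with all stabilizers equal to $I_y(\Q)$. Counting its orbits on $Y(y)\times\Psi$ in two ways gives
\[
|\Psi|\cdot|I_y^+(\Q)\backslash Y(y)|=|I_y^+(\Q)\backslash\Psi|\cdot|I_y(\Q)\backslash Y(y)|.
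\]
Now $I_y^+(\Q)\backslash\Psi$ is the set of classes in $\cM(\gamma_0)$ lying over $y$. Therefore
\begin{equation}\label{eq:oriented}
T(m,f^p)=\sum_{\gamma_0}\frac{\tr\xi(\gamma_0)}{|\pi_0(G_{\gamma_0})(\Q)|}\sum_{\substack{\by\in\cM(\gamma_0)\\ \text{relevant}}}|I_y(\Q)\backslash Y(y)|.
\end{equation}

\emph{Step 3: from oriented pairs to triples.}
Let $t(\by)=(\gamma_0;\gamma,\delta)$. By Lemma~\ref{lem:p}(a) and freeness of the action, $|I_y(\Q)\backslash Y(y)|$ is the integral of $f^p((z^p)^{-1}\gamma z^p)\,\phi_p(z_p^{-1}\delta\sigma(z_p))$ over $I_y(\Q)\backslash(G(\A_f^p)\times G(L_n))$. By Lemmas~\ref{lem:Tate} and~\ref{lem:p}(b), $I_y(\A_f)=G_\gamma^\circ(\A_f^p)\times G_p^\circ(\Q_p)$. Integrating first over $I_y(\Q)\backslash I_y(\A_f)$ gives
\[
|I_y(\Q)\backslash Y(y)|=\vol(I_y(\Q)\backslash I_y(\A_f))\,\Orb_\gamma(f^p)\,\TO_\delta(\phi_p).
\]
The group $I_y$ is an inner form of $I_0$, and $I_y(\R)$ is compact modulo the scalars $A_G(\R)$. So $I_{y,\R}=I_0(\infty)$, and $\tau(I_y)=\tau(I_0)$ by \cite{Kot88}. Hence
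\[
\vol(I_y(\Q)\backslash I_y(\A_f))=\frac{\tau(I_0)}{\vol(A_G(\R)^\circ\backslash I_0(\infty)(\R))}.
\]
Insert this in \eqref{eq:oriented} and group the terms according to $t(\by)$. By Corollary~\ref{cor:count}, we obtain the right side of \eqref{eq:main}, restricted to the triples whose first component is one of our special elements and which have $\TO_\delta(\phi_p)\ne0$. By Proposition~\ref{prop:special} and Lemma~\ref{lem:rep}, every class of triples with trivial invariant and $\TO_\delta(\phi_p)\neq0$ has such a representative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The compactly supported cohomology groups of $\sF$ on the geometric generic and special fibres of $\sS_K$ are isomorphic, compatibly with the Galois and Hecke actions \cite{LS18}. For $m$ large, the alternating trace on the special fibre is $T(m,f^p)$, by Deligne's conjecture, proved in \cite[Cor.~5.4.5]{Fuj97} and \cite{Var07}. If $f^p$ is the unit element, this holds for all $m\ge1$ by the Grothendieck--Lefschetz formula. If $G^{\ad}$ is $\Q$-anisotropic, then $\sS_K$ is proper \cite[Cor.~4.1.7]{MP19}, and it holds for all $m\geq1$ by the Lefschetz--Verdier formula for transversal fixed points \cite[Exp.~III]{SGA5}. In each case Theorem~\ref{thm:fixed} completes the proof.
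\end{proof}

\end{document}
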